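\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Fv}{F_{\rm var}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\half}{\tfrac12}

\title{Optimal Error Bound for the Variational Solution of the\\
Quantum Mattis Model and Other Two-Body Spin Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the error of the variational (product-state) free energy of any spin-1/2 system with two-body interactions, in arbitrary fields, by the eigenvalues $\lambda$ of its coupling matrix. Each eigenvalue contributes at most a constant times $\min(|\lambda|,\lambda^2/T)$. A logarithm of the system size arises only from eigenvalues that approach or exceed the temperature $T$. Both contributions are of optimal order. At $T=0$ the error is at most 13 times the trace norm of the coupling matrix. The results apply to the quantum Mattis model and to its extensions to many patterns and to interactions of finite range.
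\end{abstract}

\noindent{\small KEYWORDS: quantum spin, Mattis model, Hopfield model, variational method, product state, error bound}

\section{Introduction}

Most solutions of quantum spin models with long-range interactions rest on a variational calculation with uncorrelated spins. It is therefore important to know which property of the interactions makes this calculation accurate, and how large the neglected quantum and thermal fluctuations can be. In this paper we answer both questions, up to constant factors, in terms of the spectrum of the coupling matrix.

Our starting point is the solution of the infinite-range quantum Mattis model by Sollich, Nishimori, Coolen and van der Sijs \cite{SNCS}. They obtained its free energy per spin as the number $N$ of spins tends to infinity. They justified the variational calculation by a self-consistency argument and, for the Heisenberg case, by direct evaluation. They also conjectured that the solution remains a qualitative guide for interactions of finite range.

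Exactness for $N\to\infty$ is known rigorously for broad classes of infinite-range models \cite{Lieb,FSV,Bog,RW}, including models in random fields \cite{Manai}. Error estimates that do not use permutation symmetry are more limited. For the Hopfield model with $p$ patterns in a transverse field, Shcherbina and Tirozzi \cite{ST} found an error per spin of order $(p/N)^{1/3}$. For general couplings of size $1/D$ on a graph of degree $D$, Brand\~ao and Harrow \cite{BH} found $D^{-1/3}$ in the ground state, and Bergamaschi \cite{Berg} extended this to all temperatures. For the Mattis model these give a total error of order $N^{2/3}$. The exponent $1/2$ has recently been obtained for quadratic fermionic Hamiltonians \cite{Negari}.

More is known for classical spins. Following ref.~\cite{BM}, Augeri \cite{Augeri} bounded the total error by $\sqrt N$ times the Frobenius norm of the coupling matrix, and Eldan \cite{Eldan} obtained a spectral bound which is logarithmic in $N$ for couplings of fixed rank. Sharper estimates exist for nearly regular ferromagnets \cite{DM}. Eldan's proof conditions the Gibbs measure on noisy values of the collective modes. For quantum spins these modes do not commute, and measuring them disturbs the energy. His bound is in fact false for quantum spins, because it vanishes at $T=0$ and so misses the zero-point energy.

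We derive a spectral bound for quantum spins, with no assumption on the graph, the signs of the couplings, the fields or the temperature. The spins are divided at random into two halves, and each half is conditioned only on measurements of the other. The one-body energy is then reproduced exactly on average, and the error in the two-body energy is quadratic in the fluctuations. Several ingredients come from earlier work. Conditioning on local measurements is the idea of ref.~\cite{BH}, and we use the random Pauli measurement of ref.~\cite{HKP}. The Gaussian observations are those of refs.~\cite{Eldan,EAM}. The spectrum is split at a scale of order $T$, as in the classical algorithms of ref.~\cite{KLR}.

In \S\ref{sec:model} we define the model and state the bound and its optimality; the proofs are in Appendices~\ref{app:proof} and~\ref{app:direct}. Three special cases are treated in \S\ref{sec:special}. In \S\ref{sec:finite} we show that the free energy of the Mattis model on any graph of large degree is close to that of ref.~\cite{SNCS}. We conclude in \S\ref{sec:concl}.

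\section{Model and free energy}
\label{sec:model}

We consider $N\ge2$ spins with Pauli operators $\sigma_i=(\sigma_i^x,\sigma_i^y,\sigma_i^z)$ and Hamiltonian
\begin{equation}
H=-\half\sum_{i\ne j}\sigma_i\cdot K_{ij}\sigma_j-\sum_i h_i\cdot\sigma_i .
\label{H}
\end{equation}
The fields $h_i$ are arbitrary. The real $3\times3$ blocks $K_{ij}=K_{ji}^{\mathsf T}$, with $K_{ii}=0$, form a symmetric $3N\times3N$ matrix $K$ with eigenvalues $\lambda_k$. Up to a constant, every spin-1/2 Hamiltonian with at most two-body terms has this form. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Frobenius norms, so that $\|K\|_1=\sum_k|\lambda_k|$. The symbols $C$ and $c$ denote positive numerical constants, which may change from line to line.

The free energy is $F=-T\ln\Tr e^{-\beta H}$, with $\beta=1/T$. A product state with magnetizations $m=(m_1,\dots,m_N)$, $|m_i|\le1$, has free energy
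\begin{equation}
\Phi(m)=-\half m\cdot Km-h\cdot m-T\sum_i s(|m_i|),
\end{equation}
where $s(x)$ is the entropy of the distribution $(1\pm x)/2$. Its expansion is
\begin{equation}
s(x)=\ln2-\sum_{l\ge1}\frac{x^{2l}}{2l(2l-1)},
\label{s}
\end{equation}
which shows that $s(|m_i|)+|m_i|^2/2$ is concave in $m_i$. We study the error
\[
\Gamma=\Fv-F,\qquad \Fv=\min_m\Phi(m),
\]
which is non-negative by the Gibbs variational principle.

\medskip
\noindent{\em Upper bound.} Let $T>0$ and $0<\delta\le1/2$, and let $r$ be the number of eigenvalues of $K$ larger than $(1-\delta)T$. Then every Hamiltonian (\ref{H}) satisfies
\begin{equation}
\boxed{\;\Gamma\le C\ln(1/\delta)\sum_k\min\!\left(|\lambda_k|,\beta\lambda_k^2\right)+6\,Tr\ln\!\left(1+\frac{5N}{r}\right),\;}
\label{main}
\end{equation}
where the last term is absent if $r=0$. At $T=0$, where $F$ is the ground-state energy,
\begin{equation}
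\Gamma\le13\,\|K\|_1 .
\label{zero}
\end{equation}

\medskip
The two terms in (\ref{main}) have a simple interpretation. The first is the cost of small fluctuations. A mode with $|\lambda|\gg T$ contributes a zero-point energy of order $|\lambda|$, while a mode with $|\lambda|\ll T$ contributes only in second order. The second term is the entropy of modes which may become soft. It involves only ferromagnetic eigenvalues, and its threshold $\lambda\approx T$ is the mean-field instability of free spins in zero field. Neither term can be reduced.

\medskip
\noindent{\em Lower bound.} Let $T>0$ and $\mu_1,\dots,\mu_q\ge0$ with $q\le N/2$, and let $r_*$ be the number of $\mu_k\ge T$. There is a Hamiltonian (\ref{H}) whose coupling matrix has, apart from zeros, eigenvalues $\pm\mu_k'$ with $0\le\mu_k'\le\mu_k$, and for which
\begin{equation}
\Gamma\ge c\left[\sum_k\min\!\left(\mu_k,\beta\mu_k^2\right)+Tr_*\ln\!\left(1+\frac N{r_*}\right)\right].
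\label{lower}
\end{equation}
At $T=0$ there is one with eigenvalues $\pm\mu_k$ and $\Gamma=\half(\sqrt5-2)\|K\|_1$.

\medskip
For fixed $\delta$, the bounds (\ref{main}) and (\ref{lower}) thus determine the largest error in this class up to a constant factor, whenever no $\mu_k$ lies between $(1-\delta)T$ and $T$.

Two simpler forms of (\ref{main}) will be useful. Take $\delta=1/2$. Since $\Tr K=0$, we have $r\le\beta\|K\|_1$; also $r\le4\beta^2\|K\|_2^2$. The function $r\ln(1+5N/r)$ increases with $r$ and is at most $\sqrt{5Nr}$, and $\|K\|_1\le\sqrt{3N}\|K\|_2$. Hence, at all temperatures,
\begin{align}
\Gamma&\le C\|K\|_1\ln\!\left(e+NT/\|K\|_1\right),\label{trace}\\
\Gamma&\le C\sqrt N\,\|K\|_2 .\label{frob}
\end{align}

\section{Infinite-range, Kac and nearest-neighbour models}
\label{sec:special}

In this section $J$ is a real symmetric $3\times3$ matrix with eigenvalues $J_\alpha$. The variables $\xi=\pm1$ and the fields are arbitrary, and we take $\delta=1/2$.

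\subsection{Mattis and Hopfield models}

For $1\le p\le N$ patterns let $K_{ij}=N^{-1}\sum_{\mu=1}^p\xi_i^\mu\xi_j^\mu J$ for $i\ne j$. The $N\times N$ matrix $N^{-1}\sum_\mu\xi_i^\mu\xi_j^\mu$ has non-negative eigenvalues $\kappa_a$ with sum $p$, and at most $p$ of them are nonzero. The eigenvalues of $K$ are $(\kappa_a-p/N)J_\alpha$, so $\|K\|_1\le6p\|J\|$.

If $p\|J\|/N\le T/2$, then $r\le3p$. Otherwise the last term of (\ref{main}) is at most $30NT\le60p\|J\|$. Including the terms $i=j$ in $\Phi$ changes it by at most $p\|J\|/2$, and turns it into
\[
\hat\Phi(m)=-\frac N2\sum_\mu u_\mu\cdot Ju_\mu-h\cdot m-T\sum_is(|m_i|),\qquad u_\mu=\frac1N\sum_i\xi_i^\mu m_i .
\]
We conclude that, for every choice of patterns and fields,
\begin{equation}
\frac1N\left|F-\min\hat\Phi\right|\le C\,\frac pN\left[\|J\|+T\ln\!\left(1+\frac Np\right)\right].
\label{hopfield}
\end{equation}
The variational solution is therefore exact whenever $p=o(N)$. For Ising couplings in a transverse field, the corresponding estimate in ref.~\cite{ST} is of order $(p/N)^{1/3}$.

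The Mattis model is the case $p=1$, $h_i=B$. Let $n_\pm$ be the fractions of sites with $\xi_i=\pm1$. By concavity of the entropy, $\hat\Phi$ does not increase if the $m_i$ are averaged within each of these two sets. Thus $\min\hat\Phi=Nf$, where
\begin{equation}
f=\min_{m_+,m_-}\Big[-\half u\cdot Ju-\sum_\pm n_\pm\big(B\cdot m_\pm+Ts(|m_\pm|)\big)\Big],
\qquad u=n_+m_+-n_-m_- .
\label{f}
\end{equation}
This is the free energy of ref.~\cite{SNCS}, and (\ref{hopfield}) becomes
\begin{equation}
|F/N-f|\le C\,(\|J\|+T\ln N)/N .
\label{mattis}
\end{equation}
The estimate is uniform over all the phase diagrams, including their tricritical and critical end points. Appendix~\ref{app:direct} shows that both terms occur in $\Gamma$ for this model. In a uniform field only two total spins enter $H$, so estimates like (\ref{mattis}) are also within reach of coherent-state methods \cite{Lieb}. That reduction is not available in the general setting of (\ref{hopfield}).

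\subsection{Kac interactions}

Next let $K_{ij}=\xi_i\xi_jw_{ij}J$ for $i\ne j$, where $w$ is positive semidefinite with $w_{ii}=1/D$. An example is the kernel $w_{ij}=\prod_{a=1}^d\ell^{-1}\max(1-|i_a-j_a|/\ell,0)$ of integer range $\ell$ in $d$ dimensions, for which $D=\ell^d$. Since $\|w\|_1=N/D$, we have $\|K\|_1\le6N\|J\|/D$, and (\ref{trace}) gives
\begin{equation}
\frac\Gamma N\le C\,\frac{\|J\|}{D}\ln\!\left(e+\frac{DT}{\|J\|}\right).
\label{kac}
\end{equation}
The ground-state error per spin is thus $O(1/D)$. Estimates based on the degree alone cannot see this; even (\ref{frob}) gives only $D^{-1/2}$.

\subsection{Nearest neighbours in high dimension}

On a periodic hypercubic lattice of side at least 3, let $K_{ij}=\xi_i\xi_jJ/2d$ for neighbouring sites. The eigenvalues of $K$ are $J_\alpha d^{-1}\sum_{a=1}^d\cos k_a$, so $\sum_k\lambda_k^2\le3N\|J\|^2/2d$. Hoeffding's inequality, applied to a uniformly chosen wave vector, gives $r/N\le6\exp(-dT^2/8\|J\|^2)$. Using $r\ln(1+5N/r)\le\sqrt{5Nr}$ and $e^{-x}\le1/x$, we find
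\begin{equation}
\Gamma/N\le C\beta\|J\|^2/d .
\end{equation}
There is no logarithmic correction, even at the transition temperature, because very few modes can become soft.

\section{The Mattis model with interactions of finite range}
\label{sec:finite}

For finite range the variational problem still has $N$ independent magnetizations, and we have to relate it to (\ref{f}). Let $K_{ij}=\xi_i\xi_jw_{ij}J$ and $h_i=B$. Here $w$ is any symmetric matrix with non-negative entries, zero diagonal and unit row sums. Define $D$ by $\|w\|_2^2=N/D$; for equal couplings on a regular graph, $D$ is the degree. Let the $\xi_i$ be independent and equal to $\pm1$ with probabilities $n_\pm$. We assume that $J$ is positive semidefinite, which covers all anisotropies $J=\mathrm{diag}(1,1,\Delta)$, $\Delta\ge0$, studied in ref.~\cite{SNCS}. We shall show that, for all $N$, $T$ and $B$,
\begin{equation}
f-C\|J\|D^{-1/2}\le\E F/N\le f .
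\label{finite}
\end{equation}

For the upper bound, set $m_i=m_\pm$ according to the sign of $\xi_i$, with $m_\pm$ the minimizers in (\ref{f}). Independence of the $\xi_i$ gives $\E\Phi(m)=Nf$.

For the lower bound, (\ref{frob}) allows us to replace $F$ by $\Fv$. Define
\[
\phi(y)=\max_{|m|\le1}\,[y\cdot m+Ts(|m|)]=T\ln2\cosh\beta|y| ,
\]
which is even and has Lipschitz constant 1. Since $-\half u\cdot Ju=\min_x(\half x\cdot Jx-x\cdot Ju)$, we can rewrite (\ref{f}) as
\begin{equation}
f=\min_x\left[\half x\cdot Jx-n_+\phi(Jx+B)-n_-\phi(Jx-B)\right].
\label{fdual}
\end{equation}
Let $\tilde w$ be the positive spectral part of $w$. As $\|w\|\le1$, we have the matrix inequality $w\le2\tilde w-\tilde w^2$. With $u_i=\xi_im_i$ and $x_i=\sum_j\tilde w_{ij}u_j$, it follows that
\begin{align*}
\Phi(m)&\ge\sum_i\left[\half x_i\cdot Jx_i-(Jx_i+\xi_iB)\cdot u_i-Ts(|u_i|)\right]\\
&\ge\sum_i\left[\half x_i\cdot Jx_i-\phi(Jx_i+\xi_iB)\right]
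\ \ge\ Nf-\sum_i(\xi_i-\E\xi_i)\,b(Jx_i).
\end{align*}
The last step uses (\ref{fdual}), with $b(y)=\half[\phi(y+B)-\phi(y-B)]$.

It remains to bound the mean of the supremum of the last sum over all $|u_i|\le1$. Symmetrization replaces $\xi_i-\E\xi_i$ by independent symmetric signs $\eta_i$, at the cost of a factor 2. Maurer's contraction inequality \cite{Maurer} states that, for $b$ with Lipschitz constant 1,
\[
\E\sup\sum_i\eta_i\,b(y_i)\le\sqrt2\;\E\sup\sum_i\zeta_i\cdot y_i ,
\]
where both suprema run over the same set of $(y_1,\dots,y_N)$, and the components of the $\zeta_i$ are independent symmetric signs. The required mean is therefore at most
\[
2\sqrt2\;\E\sup_u\,\zeta\cdot(\tilde w\otimes J)u\le2\sqrt{2N}\,\|\tilde w\|_2\|J\|_2\le CN\|J\|D^{-1/2}.
\]
This proves (\ref{finite}).

The equation of state follows by concavity in the field. For a field of strength $B$ in a fixed direction, let $M_D=-\partial_B\E F/N$ and $M=-\partial_Bf$, with one-sided derivatives where necessary. Comparing difference quotients gives, for every $t>0$,
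\begin{equation}
M(B-t)-\frac{C\|J\|}{t\sqrt D}\le M_D(B)\le M(B+t)+\frac{C\|J\|}{t\sqrt D}.
\end{equation}
Take $t=\|J\|D^{-1/4}$. Every magnetization jump of the infinite-range model then appears as a step of asymptotically the same height, within a field interval that shrinks to zero as $D\to\infty$.

\section{Conclusion}
\label{sec:concl}

The accuracy of the variational method for quantum spins is controlled by the spectrum of the coupling matrix. The error consists of a fluctuation energy, bounded in terms of the trace norm, and the entropy of the modes near or above the mean-field threshold. Explicit examples attain both. For the Mattis model this extends the solution of ref.~\cite{SNCS} to finite $N$, to arbitrary local fields and to any $o(N)$ number of patterns. It also confirms the conjecture on finite-range interactions for the free energy and the magnetization at large coordination number.

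We have not shown that the singularities of the infinite-range model survive at any finite $D$; the steps found in \S\ref{sec:finite} may be rounded. We have treated only spin 1/2 and two-body interactions, and our constant $C$ in (\ref{main}) is large. The bounds (\ref{main}) and (\ref{lower}) also leave open the precise crossover as eigenvalues approach $T$ from below.

\appendix

\section{Proof of the upper bound}
\label{app:proof}

Let $T>0$ and let $\rho$ be the Gibbs state, with entropy $S(\rho)$. We construct a random $m$ for which $\E\Phi(m)$ is close to $F$. The information inequalities that we need are collected in Appendix~\ref{app:info}.

For a symmetric $3N\times3N$ matrix $M$, we write $q_M(x)=x\cdot Mx$, and we denote by $M^\circ$ the matrix with the diagonal $3\times3$ blocks removed. Let $v_k$ be orthonormal eigenvectors of $K$, and put
\[
\theta=T/144,\qquad L=\sum_{|\lambda_k|>\theta}\lambda_kv_kv_k^{\mathsf T},\qquad R=K-L,\qquad \cA=\{k:\lambda_k>\theta\}.
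\]
Then $K=L^\circ+R^\circ$, with $\|R^\circ\|\le2\theta$ and $\|R^\circ\|_2\le\|R\|_2$. We write $L=L_+-L_-$ for the decomposition into positive and negative parts.

\subsection{Trial state}

Measure each spin along one of the three axes, chosen independently and uniformly. Record the outcome as a vector $Y_i\in\{\pm3e_x,\pm3e_y,\pm3e_z\}$. The measurement operator for the outcome $y$ is $(1+y\cdot\sigma_i/3)/6$, so
\[
\E Y_i=\langle\sigma_i\rangle,\qquad \E Y_iY_j^{\mathsf T}=\langle\sigma_i\sigma_j^{\mathsf T}\rangle\quad(i\ne j),\qquad \E Y_iY_i^{\mathsf T}=3\cdot\mathbf 1 .
\]
In particular $\langle H\rangle=-\half\E q_K(Y)-h\cdot\E Y$.

Choose independent symmetric signs $\eta_i$, independent of $Y$, and let $\Lambda_\pm=\{i:\eta_i=\pm1\}$. For $x\in\mathbb R^{3N}$, let $x^\pm$ agree with $x$ on $\Lambda_\pm$ and vanish elsewhere, and write $\eta x=x^+-x^-$. Averaging over the signs gives
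\begin{equation}
\E q_M(\eta Y)=3\Tr M .
\label{signs}
\end{equation}

From each half we retain only the noisy signals
\[
Z_k^\pm=v_k\cdot Y^\pm+g_k^\pm,\qquad k\in\cA,
\]
where the $g_k^\pm$ are independent standard Gaussians. We write $Z=(Z^+,Z^-)$. The trial magnetizations are
\begin{equation}
m^+=\E[Y^+\mid\eta,Z^-],\qquad m^-=\E[Y^-\mid\eta,Z^+],\qquad m=m^++m^- .
\label{trial}
\end{equation}
For fixed $\eta$, the signal $Z^-$ is the result of a measurement on $\Lambda_-$ alone. It leaves the spins of $\Lambda_+$ in a conditional quantum state $\rho_Z^+$, whose magnetizations are $m^+$. The same holds with the halves exchanged. Hence $|m_i|\le1$, so $m$ is an admissible argument of $\Phi$. Moreover $\E m=\E Y$.

We set $W=Y-m$ and define
\[
I_*=I(Y;Z\mid\eta),\qquad \cC=\cC(Y^+\mid\eta,Z^-)+\cC(Y^-\mid\eta,Z^+),
\]
in terms of the mutual information and total correlation of Appendix~\ref{app:info}.

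\subsection{Entropy}

Fix $\eta$, and let $\rho^\pm$ be the reduced states on $\Lambda_\pm$. Consider the channel that maps a value of $Y^-$ to the corresponding conditional state of $\Lambda_+$. It sends the law of $Y^-$ to $\rho^+$, and its conditional law given $Z^-$ to $\rho_Z^+$. Monotonicity of the relative entropy therefore gives, for this $\eta$,
\[
S(\rho^+)-\E S(\rho_Z^+)=\E\,S(\rho_Z^+\|\rho^+)\le I(Y^-;Z^-).
\]
The average of the right-hand side over $\eta$ is at most $I_*$.

Next, $\sum_{i\in\Lambda_+}s(|m_i|)-S(\rho_Z^+)$ is the relative entropy of $\rho_Z^+$ with respect to the product of its one-spin marginals. By monotonicity under the measurement of $\Lambda_+$, its mean is at least $\cC(Y^+\mid\eta,Z^-)$. Adding the same inequalities for $\Lambda_-$, and using $S(\rho)\le S(\rho^+)+S(\rho^-)$, we obtain
\[
S(\rho)\le\E\sum_is(|m_i|)+2I_*-\cC .
\]
The field terms in $\E\Phi(m)$ and in $F=\langle H\rangle-TS(\rho)$ are equal. Thus
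\begin{equation}
\E\Phi(m)-F\le\half\cE(K)+2TI_*-T\cC,\qquad \cE(M)=\E[q_M(Y)-q_M(m)] .
\label{basic}
\end{equation}

\subsection{Energy of the large eigenvalues}

By (\ref{trial}), $W^\pm$ has mean zero given $(\eta,Z^\mp)$, while $m^\pm$ is a function of these variables. Hence $\E q_M(Y^\pm)=\E q_M(m^\pm)+\E q_M(W^\pm)$. Apply the parallelogram law $q_M(x)=2q_M(x^+)+2q_M(x^-)-q_M(\eta x)$ to $Y$ and to $m$, and use (\ref{signs}). The result is
\begin{equation}
\cE(M)=\E\left[2q_M(W^+)+2q_M(W^-)+q_M(\eta m)\right]-3\Tr M .
\label{identity}
\end{equation}
The macroscopic magnetization has dropped out of this identity.

The diagonal blocks of $M$ contribute $3\Tr M-\E\sum_im_i\cdot M_{ii}m_i$ to $\cE(M)$. For $M=vv^{\mathsf T}$ with $|v|=1$, we therefore have
\begin{equation}
\cE(M^\circ)=\E\left[2(v\cdot W^+)^2+2(v\cdot W^-)^2+(v\cdot\eta m)^2\right]-6+\E\sum_im_i\cdot M_{ii}m_i .
\label{mode}
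\end{equation}
The last sum lies between 0 and 1. In particular $\cE(M^\circ)\ge-6$, which is all we need for the negative eigenvalues.

Now let $v=v_k$ with $k\in\cA$. The conditional mean $v_k\cdot m^+$ predicts $v_k\cdot Y^+$ at least as well, in mean square, as $Z_k^-$ does. By (\ref{signs}),
\begin{equation}
\E(v_k\cdot W^+)^2\le\E(v_k\cdot\eta Y-g_k^-)^2=4 ,
\label{four}
\end{equation}
and likewise for $W^-$. Since $\eta m=\eta Y-W^++W^-$, it follows that $\E(v_k\cdot\eta m)^2\le(\sqrt3+4)^2<33$. Thus (\ref{mode}) is at most $16+33-5=44$. Summing over the modes gives
\begin{equation}
\half\cE(L^\circ)\le22\Tr L_++3\Tr L_- .
\label{large}
\end{equation}

\subsection{Energy of the small eigenvalues}

Put $P=R^\circ$ and $X=\cC+4I_*$. We estimate the terms of (\ref{identity}) for $M=P$, noting that $\Tr P=0$.

Consider first $W^\pm$. Write $j\prec i$ if $j<i$ and $\eta_j=\eta_i$. For $i\in\Lambda_\pm$ define
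\[
U_i=\E[Y_i\mid\eta,Z^\mp,(Y_j)_{j\prec i}]-m_i,\qquad V_i=W_i-U_i .
\]
Equations (\ref{pinsker}) and (\ref{tc}) give $\E|U|^2\le18\,\cC$. For $j\prec i$ we may replace $W_i$ by $U_i$ in the mean of $W_i\cdot P_{ij}W_j$. As $P_{ii}=0$, this yields
\[
\E[q_P(W^+)+q_P(W^-)]=\E[q_P(U^+)+q_P(U^-)]+2\,\E\sum_iU_i\cdot\sum_{j\prec i}P_{ij}V_j .
\]
Given $\eta$, the $V_j$ in each half are martingale differences with $\E[V_jV_j^{\mathsf T}\mid\eta]\le3\cdot\mathbf 1$. Two distinct sites lie in the same half with probability $1/2$. Hence
\[
\sum_i\E\Big|\sum_{j\prec i}P_{ij}V_j\Big|^2\le\tfrac32\sum_{j<i}\|P_{ij}\|_2^2\le\tfrac34\|R\|_2^2 .
\]
The Schwarz inequality and $\|P\|\le T/72$ now give
\begin{equation}
\E[q_P(W^+)+q_P(W^-)]\le\tfrac14T\cC+8\sqrt{\cC}\,\|R\|_2 .
\label{smallW}
\end{equation}

The remaining term $q_P(\eta m)$ would have mean zero if $m$ were independent of $\eta$. To control the dependence, draw a second copy $(\eta',Z')$ for the same $Y$, with new signs and new noise. Let $m'$ be the corresponding trial vector, and let $\nu=\E[Y\mid\eta,Z,\eta',Z']$. The two copies are independent given $Y$, so $I(Y;\eta,Z,\eta',Z')\le2I_*$.

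Apply (\ref{pinsker}) and (\ref{tc2}) to $Y^\pm$, with $A=(\eta,Z^\mp)$ and $A'=(Z^\pm,\eta',Z')$. Since $I(Y^\pm;A'\mid A)\le I(Y;A,A')\le2I_*$, the sum of the two inequalities is
\[
\E|\nu-m|^2\le18X .
\]
By symmetry the same bound holds for $m'$. Let $\bar m=\E[m\mid Y]$. Because $m$ and $m'$ are independent and identically distributed given $Y$,
\[
\E|m-\bar m|^2=\half\E|m-m'|^2\le36X .
\]
The vector $\bar m$ is independent of $\eta$ and satisfies $|\bar m_i|\le1$. Therefore $\E q_P(\eta\bar m)=0$ and $\E|P\eta\bar m|^2\le\|R\|_2^2$. Expanding around $\bar m$, we find
\begin{equation}
\E q_P(\eta m)\le\half TX+12\sqrt X\,\|R\|_2 .
\label{smallm}
\end{equation}

Inserting (\ref{smallW}) and (\ref{smallm}) into (\ref{identity}) gives
\[
\half\cE(R^\circ)\le\half TX+14\sqrt X\,\|R\|_2\le TX+98\beta\|R\|_2^2 .
\]
The term $T\cC$ contained in $TX$ cancels the one in (\ref{basic}). Together with (\ref{large}), we arrive at
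\begin{equation}
\E\Phi(m)-F\le22\Tr L_++3\Tr L_-+98\beta\|R\|_2^2+6TI_* .
\label{inter}
\end{equation}

This already proves (\ref{zero}). Indeed, $|Y|^2=9N$ and (\ref{gauss}) imply $I_*\le9N/2$. For sufficiently small $T$ we have $R=0$ and $\Tr L_\pm=\half\|K\|_1$. Since $\Fv\le\E\Phi(m)$, the limit $T\to0$ gives $\Gamma\le\frac{25}2\|K\|_1$.

\subsection{Information in the signals}

Split $\cA$ into the set $\cA_1$ of the $r$ modes with $\lambda_k>(1-\delta)T$, and the set $\cA_0$ of the remaining $r_0$ modes. Split $Z$ accordingly into $Z^{(1)}$ and $Z^{(0)}$. Terms belonging to an empty set are omitted below. By (\ref{gauss}),
\begin{equation}
I(Y;Z^{(1)}\mid\eta)\le r\ln(1+5N/r).
\label{I1}
\end{equation}
We show that the other signals carry no logarithm of $N$, because they can be predicted from $Z^{(1)}$.

As in the approximating Hamiltonian method \cite{Bog}, we cancel the strongly attractive modes by completing squares. With $a_k=Z_k^++Z_k^-$, let
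\[
\Phi_a(u)=\Phi(u)+\half\sum_{k\in\cA_1}\lambda_k(v_k\cdot u-a_k)^2 .
\]
By (\ref{s}), $\Phi_a(u)-\half\delta T|u|^2$ is convex. Hence $\Phi_a$ has a unique minimizer $m^*$ on the set $|u_i|\le1$. This minimizer is a function of $Z^{(1)}$, and
\[
\Phi_a(m)\ge\Phi_a(m^*)+\half\delta T|m-m^*|^2\ge\Fv+\half\delta T|m-m^*|^2 .
\]
From (\ref{four}) we have $\E(v_k\cdot W)^2\le16$ for $k\in\cA$. Since $a_k-v_k\cdot m=v_k\cdot W+g_k^++g_k^-$, its mean square is at most $(4+\sqrt2)^2<30$. Writing $x=\E|m-m^*|^2$, we conclude that
\begin{equation}
\Fv+\half\delta Tx\le\E\Phi(m)+15\Tr L_+ .
\label{convex}
\end{equation}

For $k\in\cA_0$ we use $\half v_k\cdot m^*$ to predict both $v_k\cdot Y^+$ and $v_k\cdot Y^-$. The error is
\begin{align*}
\sum_\pm\E\left(v_k\cdot Y^\pm-\half v_k\cdot m^*\right)^2
&=\half\E\big(v_k\cdot(Y-m^*)\big)^2+\half\E(v_k\cdot\eta Y)^2\\
&\le16+\E\big(v_k\cdot(m-m^*)\big)^2+\tfrac32 .
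\end{align*}
Its sum over $\cA_0$ is at most $18r_0+x$. We apply (\ref{gauss}), and then the inequality $\ln y\le\ln(6/\delta)+\delta y/6-1$, to get
\begin{equation}
I(Y;Z^{(0)}\mid\eta,Z^{(1)})\le r_0\ln\!\left(10+\frac{x}{2r_0}\right)\le r_0\ln\frac6\delta+\frac{\delta x}{12}.
\label{I0}
\end{equation}

By the chain rule, $I_*$ is the sum of the left-hand sides of (\ref{I1}) and (\ref{I0}). When (\ref{inter}) is combined with (\ref{convex}), the terms in $x$ cancel, leaving
\[
\Gamma\le37\Tr L_++3\Tr L_-+98\beta\|R\|_2^2+6Tr_0\ln\frac6\delta+6Tr\ln\!\left(1+\frac{5N}r\right).
\]
Finally let $\omega_k=\min(|\lambda_k|,\beta\lambda_k^2)$. The eigenvalues of $L$ obey $|\lambda_k|\le144\,\omega_k$, those of $R$ obey $\beta\lambda_k^2=\omega_k$, and those in $\cA_0$ obey $T\le144^2\omega_k$. This proves (\ref{main}).

\section{Direct solution of special cases}
\label{app:direct}

The error $\Gamma$ is additive over uncoupled subsystems and vanishes for free spins. We build the examples for (\ref{lower}) from two kinds of subsystem.

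\medskip
\noindent{\em Pairs in a transverse field.} The Hamiltonian $-\mu(\sigma_1^z\sigma_2^z+\sigma_1^x+\sigma_2^x)$ has coupling eigenvalues $\pm\mu$ and energy levels $\pm\mu$, $\pm\sqrt5\mu$. For a product state,
\[
m_1^zm_2^z+m_1^x+m_2^x\le\sum_{i=1,2}\left[\half(m_i^z)^2+m_i^x\right]\le|m_1|+|m_2| ,
\]
with equality when both spins point along the positive $x$-axis. Hence $\Fv=-2T\ln2\cosh y$, where $y=\beta\mu$, and
\[
\Gamma=T\ln\frac{\cosh y+\cosh\sqrt5y}{1+\cosh2y}.
\]
The logarithm is positive for $y>0$, as one sees by comparing Taylor coefficients. It behaves as $y^2/2$ for small $y$ and as $(\sqrt5-2)y$ for large $y$. Thus $\Gamma\ge c\min(\mu,\beta\mu^2)$. Taking one pair for each $\mu_k$ gives the first term of (\ref{lower}), and also the statement for $T=0$.

\medskip
\noindent{\em Critical blocks.} Take two groups of $n$ spins, let $S_1$ and $S_2$ be their sums of $\sigma^z$, and let $H=-TS_1S_2/n$. The nonzero coupling eigenvalues are $\pm T$. By (\ref{s}), $\Phi$ is minimal at $m=0$. Therefore
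\[
\beta\Gamma=\ln\E\cosh^n(S/n)>0,
\]
where $S$ is a sum of $n$ independent symmetric signs. The standard lower bound on binomial coefficients \cite{CT}, together with (\ref{s}), shows that each allowed value $t$ of $S$ has probability at least
\[
(2n)^{-1/2}e^{-n[\ln2-s(t/n)]}\ge(2n)^{-1/2}e^{-t^2/2n-t^4/5n^3}.
\]
Also $n\ln\cosh(t/n)\ge t^2/2n-t^4/12n^3$. Summing over $|t|\le n^{3/4}$ gives
\begin{equation}
\E\cosh^n(S/n)\ge c\,n^{1/4}.
\label{quarter}
\end{equation}
Hence $\Gamma\ge cT\ln(1+n)$ for all $n\ge1$. Taking $r_*$ such blocks, with $n=\lfloor N/2r_*\rfloor$, gives the second term of (\ref{lower}). Whichever of the two constructions has the larger error satisfies (\ref{lower}).

\medskip
\noindent{\em The Mattis model.} Let $B=0$. For $J=\mathrm{diag}(0,0,1)$ and $T=1$, the $\xi_i$ can be removed by spin flips, and $\Phi$ is again minimal at $m=0$. With $n=N$ and $\cosh y\le e^{y^2/2}$, (\ref{quarter}) gives
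\[
\Gamma=\ln\E e^{S^2/2N}-\half\ge\tfrac14\ln N-C .
\]
For $J=\mathrm{diag}(1,1,0)$, the $\xi_i$ are removed by rotations about the $z$-axis \cite{SNCS}. The energy levels are then $1-2[j(j+1)-j_z^2]/N$, where $j\le N/2$ is the total spin. For even $N$ the ground-state energy is $-N/2$, whereas the best product state has energy $-(N-1)/2$. Thus $\Gamma=1/2$ at $T=0$.

\section{Information inequalities}
\label{app:info}

We denote the Shannon entropy by $\mathsf H$ and the mutual information by $I$, with natural logarithms; see ref.~\cite{CT} for the standard facts used here. The symbols $A$ and $A'$ stand for arbitrary random variables.

Pinsker's inequality bounds the squared $L^1$ distance between two laws by twice their relative entropy. For a random vector $Q$ with $|Q|\le3$ it implies
\begin{equation}
\E\big|\E[Q\mid A,A']-\E[Q\mid A]\big|^2\le18\,I(Q;A'\mid A).
\label{pinsker}
\end{equation}

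The conditional total correlation of a family $Q=(Q_i)$ of discrete variables is
\begin{equation}
\cC(Q\mid A)=\sum_i\mathsf H(Q_i\mid A)-\mathsf H(Q\mid A)=\sum_iI\big(Q_i;(Q_j)_{j<i}\mid A\big).
\label{tc}
\end{equation}
It is the mean relative entropy of the conditional law of $Q$ with respect to the product of its marginals. From $\mathsf H(Q\mid A,A')\le\sum_i\mathsf H(Q_i\mid A,A')$ we obtain
\begin{equation}
\sum_iI(Q_i;A'\mid A)\le\cC(Q\mid A)+I(Q;A'\mid A).
\label{tc2}
\end{equation}

Let $Q\in\mathbb R^n$, and let $g$ be a standard Gaussian vector independent of $(Q,A)$. The Gaussian maximizes the entropy at fixed second moment. Hence, for any function $a(A)$,
\begin{equation}
I(Q;Q+g\mid A)\le\frac n2\ln\!\left(1+\frac{\E|Q-a(A)|^2}{n}\right).
\label{gauss}
\end{equation}
In Appendix~\ref{app:proof}, $Q$ consists of the noiseless signals $v_k\cdot Y^\pm$, and $Z$ depends on $Y$ only through them.

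The only quantum entropy inequalities used are subadditivity, and the fact that the relative entropy $S(\rho\|\tau)=\Tr\rho(\ln\rho-\ln\tau)$ does not increase under completely positive trace-preserving maps \cite{Lindblad}. These maps include measurements and state preparations.

\begin{thebibliography}{99}
\bibitem{SNCS} P. Sollich, H. Nishimori, A. C. C. Coolen and A. J. van der Sijs: Exact solution of the infinite-range quantum Mattis model, cond-mat/0005125.
\bibitem{Lieb} E. H. Lieb: Commun. Math. Phys. {\bf 31} (1973) 327.
\bibitem{FSV} M. Fannes, H. Spohn and A. Verbeure: J. Math. Phys. {\bf 21} (1980) 355.
\bibitem{Bog} N. N. Bogolyubov Jr., I. G. Brankov, V. A. Zagrebnov, A. M. Kurbatov and N. S. Tonchev: Russian Math. Surveys {\bf 39}:6 (1984) 1.
\bibitem{RW} G. A. Raggio and R. F. Werner: Helv. Phys. Acta {\bf 62} (1989) 980; {\bf 64} (1991) 633.
\bibitem{Manai} C. Manai: Quantum mean-fields spin systems in a random external field, arXiv:2512.21502.
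\bibitem{ST} M. Shcherbina and B. Tirozzi: Quantum Hopfield model, arXiv:1201.5024.
\bibitem{BH} F. G. S. L. Brand\~ao and A. W. Harrow: Product-state approximations to quantum ground states, arXiv:1310.0017.
\bibitem{Berg} T. Bergamaschi: Improved product-state approximation algorithms for quantum local Hamiltonians, arXiv:2210.08680.
\bibitem{Negari} A.-R. Negari, F. Salek, Z. Zimbor\'as, A. Harrow, P. Hayden and J. Eisert: Approximation theorems for fermionic Gaussian states, arXiv:2610.01860.
\bibitem{BM} A. Basak and S. Mukherjee: Probab. Theory Relat. Fields {\bf 168} (2017) 557.
\bibitem{Augeri} F. Augeri: A transportation approach to the mean-field approximation, arXiv:1903.08021.
\bibitem{Eldan} R. Eldan: Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation, arXiv:1811.11530.
\bibitem{DM} N. Deb and S. Mukherjee: Fluctuations in mean-field Ising models, arXiv:2005.00710.
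\bibitem{HKP} H.-Y. Huang, R. Kueng and J. Preskill: Nature Physics {\bf 16} (2020) 1050.
\bibitem{EAM} A. El Alaoui and A. Montanari: An information-theoretic view of stochastic localization, IEEE Trans. Inf. Theory {\bf 68} (2022) 7423.
\bibitem{KLR} F. Koehler, H. Lee and A. Risteski: Sampling approximately low-rank Ising models: MCMC meets variational methods, arXiv:2202.08907.
\bibitem{Maurer} A. Maurer: A vector-contraction inequality for Rademacher complexities, in {\em Algorithmic Learning Theory} (Springer, 2016) p.~3.
\bibitem{CT} T. M. Cover and J. A. Thomas: {\em Elements of Information Theory}, 2nd ed. (Wiley, 2006).
\bibitem{Lindblad} G. Lindblad: Commun. Math. Phys. {\bf 40} (1975) 147.
\end{thebibliography}

\end{document}
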